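\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Y}{\mathbb Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\La}{\mathbb L}
\newcommand{\M}{\mathcal P}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\Nil}{\operatorname{Nil}}
\newcommand{\type}{\operatorname{type}}

\begin{document}

\title[Bordered Hermitian matrices]{Bordered Hermitian matrices over finite fields and Hall--Littlewood symmetric functions}
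\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The matrices in the title describe one step in the growth of an infinite, almost triangular Hermitian matrix over $\F_{q^2}$. By counting them, Cuenca and Olshanski identified the unitarily invariant Radon measures on pronilpotent matrices with the nonnegative harmonic functions on two branching graphs. These graphs encode multiplication by $p_2$ in the Hall--Littlewood basis with parameter $-q^{-1}$.

We give a simpler proof of this theorem, together with the explicit formulas for the edge weights. The point is that a bordering affects at most two Jordan blocks, which split off as an orthogonal summand. The new Jordan type can then be read off directly, with no computation of ranks. The proof uses elementary linear algebra, basic measure theory, and the definition of the Hall--Littlewood polynomials. It works in every characteristic.
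\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sect1}

\subsection{Setting of the problem}

Let $q$ be a prime power. Put $\F=\F_q$, $\K=\F_{q^2}$, and $\bar c=c^q$ for $c\in\K$. We treat two cases at once: the index set $I$ is $\Z\setminus\{0\}$ in the \emph{even} case and $\Z$ in the \emph{odd} case. For $n\ge0$, let $I_n=I\cap[-n,n]$ and $N=|I_n|$, so that $N$ is $2n$ or $2n+1$. The space $V_N=\K^{I_n}$ carries the Hermitian form
$$
(v,w)=\sum_{i\in I_n}v_i\,\overline{w_{-i}}.
$$
Its isometry groups $U(N,q^2)$ form an increasing chain, whose union $G$ is the group $U(2\infty,q^2)$ or $U(2\infty+1,q^2)$.

A matrix $M$ of format $I_n\times I_n$ or $I\times I$ is \emph{skew-Hermitian} if $M_{-j,-i}=-\overline{M_{ij}}$. Given such a matrix $X$ of format $I_n\times I_n$, the \emph{cylinder} $\Cyl_N(X)$ consists of the skew-Hermitian $I\times I$ matrices $M$ that agree with $X$ on $I_n\times I_n$ and satisfy $M_{ij}=0$ at all other positions with $i\ge j$. Let $\La$ be the union of all cylinders. We topologize it by declaring each cylinder to be open and giving it the compact topology of entrywise convergence. The cylinders then form a countable base, and $G$ acts on $\La$ by conjugation.

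The union of the cylinders with nilpotent $X$ is the set $\Nil(\La)$ of \emph{pronilpotent} matrices. The problem, posed by Cuenca and Olshanski \cite{CO1}, concerns the cone $\M_0$ of $G$-invariant Radon measures (Borel measures finite on compact sets) supported on $\Nil(\La)$. Their main theorem translates this cone into the language of Hall--Littlewood (HL) functions.

\subsection{Motivation}

That translation is the starting point of the later papers \cite{CO2}, \cite{CO3}. Its proof depends on one enumeration, \cite[Proposition 8.2]{CO1}: in how many ways can a nilpotent matrix be bordered so that the result has a prescribed Jordan type?

For the general linear group, the answer is due to Kirillov \cite{K} and Borodin \cite{B}. The unitary case is settled in \cite[Section 9]{CO1} by finding the ranks of all powers of the bordered matrix. This requires a filtration of the underlying space, an auxiliary Hermitian form on each of its terms, the radicals of these forms, and an analysis of the rank sequence in four cases.

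There are related results of wider scope. Shen and Van Peski \cite[Theorem 1.1]{SVP} express all structure constants of a Hermitian Hall module through HL functions. They work over local fields of characteristic zero and rely on Hironaka's theory of spherical functions. Corato-Zanarella \cite{CZ} studies Hecke modules of forms by lattice counting and straightening relations. Our aim is to show that the theorem of \cite{CO1} needs neither such theories nor the rank computation.

\subsection{The results}

\subsubsection{}

Our notation for partitions and symmetric functions is that of Macdonald \cite{Mac}. Thus $\mu'$ is the transpose of $\mu$, $\ell(\mu)$ is its length, $m_r=m_r(\mu)$ is the number of its parts equal to $r$, and
$$
n(\mu)=\sum_i(i-1)\mu_i=\sum_k\binom{\mu'_k}2.
$$
A partition has infinitely many zero parts, so $m_0=\infty$, and we set $t^\infty=0$.

\begin{definition}
For $r\ge0$ we introduce two \emph{moves} on partitions:

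$\bullet$ $A_r\mu$ is obtained by replacing one part $r$ by $r+2$ (defined if $m_r\ge1$);

$\bullet$ $B_r\mu$ is obtained by replacing two parts $r,r$ by $r+1,r+1$ (defined if $m_r\ge2$).
\end{definition}

The move $A_r$ adds a box to each of the columns $r+1$ and $r+2$, while $B_r$ adds two boxes to column $r+1$. So different moves give different diagrams, and these are exactly the $\la$ with $\mu\nearrow\!\nearrow\la$ in the notation of \cite{CO1}.

Let $Q_\la$ be the HL functions with parameter $t\in(-1,0)$; they form a basis of the real algebra $\Sym$ of symmetric functions. Set $\wt Q_\la=(-1)^{n(\la)}Q_\la$ and define $\xi_{\la/\mu}(t)$ by
$$
(1-t^2)\,p_2\,\wt Q_\mu=\sum_\la\xi_{\la/\mu}(t)\,\wt Q_\la .
$$
We prove the following two statements, which are the main results of \cite{CO1}.

\begin{theorem}[{\cite[Theorem 8.6]{CO1}}]\label{thmA}
One has
$$
\xi_{\la/\mu}(t)=\begin{cases}
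(-t)^{m_{r+1}}(1+t)(1-t^{m_r}), & \la=A_r\mu,\\
(1-t^{m_r})(1-t^{m_r-1}), & \la=B_r\mu,\\
0 & \text{for all other }\la.
\end{cases}
$$
\end{theorem}

The first two expressions are strictly positive. Moreover, every partition admits the move $A_0$. Every partition of size at least $2$ is the result of a move, because it has a part $\ge2$ or two parts equal to $1$. Hence the moves, with weights $\xi_{\la/\mu}(t)$, turn the partitions of even size and those of odd size into branching graphs $\Y^\HL_{\mathscr E}(t)$ and $\Y^\HL_{\mathscr O}(t)$, rooted at $\varnothing$ and $(1)$. A function $\vp$ on either graph is \emph{harmonic} if $\vp(\mu)=\sum_\la\xi_{\la/\mu}(t)\vp(\la)$ for all vertices $\mu$.

\begin{theorem}[{\cite[Theorem 8.9]{CO1}}]\label{thmB}
The relation
$$
P(\Cyl_N(X))=q^{n(\la)-N(N-1)/2}\,\vp(\la),\qquad X\text{ nilpotent of Jordan type }\la,
$$
determines an affine isomorphism $P\leftrightarrow\vp$ between $\M_0$ and the cone of nonnegative harmonic functions on $\Y^\HL_{\mathscr E}(-q^{-1})$ in the even case, or on $\Y^\HL_{\mathscr O}(-q^{-1})$ in the odd case. The measure $P$ is ergodic if and only if $\vp$ is extreme.
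\end{theorem}

In \cite{CO1}, $q$ is taken odd for ease of exposition. Here it is arbitrary.

\subsubsection{}

Both theorems come from a single Markov kernel on partitions. It gives the Jordan type of a random bordering (Proposition \ref{propY}), and it is also the matrix of multiplication by $(1-t^2)p_2$ in the basis $t^{-n(\la)}Q_\la$ (Proposition \ref{propQ}).

The main simplification lies in the first fact, which is proved in Section \ref{sect5}. The splitting lemma that classifies nilpotent Hermitian operators also confines a bordering to one or two Jordan blocks, and these two possibilities are the moves $A_r$ and $B_r$. This argument (Lemma \ref{lemmaMove}) replaces the filtration, the auxiliary forms, and the rank analysis of \cite[Section 9]{CO1}. The second fact is the summation of a geometric progression. The Lang--Steinberg theorem, the Pieri rule, and the theory of $2$-cores, which enter the original proof, are not needed.

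\subsubsection{}

Several ingredients are known, and we prove them only to keep the paper self-contained. Section \ref{sect2} is classical; see Wall \cite{W} and Burgoyne--Cushman \cite{BC}. Section \ref{sect3} follows \cite{CO1}. The relations \eqref{eq.str1}--\eqref{eq.str2} are the first cases of the HL straightening rule \cite[Ch.~III, \S2, Ex.~2]{Mac}, a known source of Murnaghan--Nakayama rules; see, e.g., Cao--Jing--Liu \cite[Section 4]{CJL}. The inverses of the two moves are familiar from Spaltenstein's work \cite{Sp} on isotropic flags fixed by a unipotent element of a classical group.

\section{Nilpotent Hermitian matrices: preliminaries}\label{sect2}

\subsection{Conventions}

The trace $c\mapsto c+\bar c$ maps $\K$ onto $\F$, and the norm $c\mapsto c\bar c$ maps $\K^\times$ onto $\F^\times$ with fibres of size $q+1$.

Multiplication by a nonzero element of trace zero turns skew-Hermitian matrices into Hermitian ones, that is, those with $M_{-j,-i}=\overline{M_{ij}}$. It commutes with conjugation and preserves zero entries and nilpotent Jordan types. \emph{From now on we therefore work with Hermitian matrices}, keeping the notation $\Cyl_N(X)$ and $\La$.

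In this section $V$ is a finite-dimensional $\K$-space with a nondegenerate Hermitian form, linear in the first argument, and $X$ is a Hermitian operator on it: $(Xv,w)=(v,Xw)$.

\subsection{The splitting lemma}

\begin{lemma}\label{lemmaSplit}
Let $r\ge1$, and let $w_1,\dots,w_l\in\ker X^r$ be such that the matrix $\big[(X^{r-1}w_i,w_j)\big]$ is invertible. Then the vectors $X^kw_i$, $0\le k<r$, form a basis of a subspace $W$ such that $V=W\oplus W^\perp$. Both summands are $X$-invariant, and $X|_W$ has Jordan type $(r^l)$.
\end{lemma}

\begin{proof}
The Gram matrix of these vectors consists of the blocks $\big[(X^{k+k'}w_i,w_j)\big]_{i,j}$, where $0\le k,k'<r$. They are zero for $k+k'>r-1$ and invertible for $k+k'=r-1$, so the Gram matrix is invertible. Clearly $W$ is invariant, and so is $W^\perp$ because $X$ is Hermitian.
\end{proof}

\subsection{Nilpotent conjugacy classes}

\begin{proposition}[cf. \cite{W}, \cite{BC}]\label{propNF}
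{\rm(i)} If $X$ is nilpotent of type $\mu$, then it has a Jordan basis $\{X^kg_i: 0\le k<\mu_i\}$, with $X^{\mu_i}g_i=0$, such that
\begin{equation}\label{eq.NF}
(X^kg_i,g_j)=\delta_{ij}\,\delta_{k,\mu_i-1},\qquad k\ge0.
\end{equation}

{\rm(ii)} The Jordan type is a bijection from the $U(N,q^2)$-conjugacy classes of nilpotent Hermitian operators on $V_N$ to the partitions of $N$.
\end{proposition}

\begin{proof}
(i) Let $V\ne0$ and $r=\mu_1$. The Hermitian form $\beta(v,w)=(X^{r-1}v,w)$ is nonzero, so it takes a value of nonzero trace. The trace of $\beta(v,w)$ is $\beta(v+w,v+w)-\beta(v,v)-\beta(w,w)$, hence $\beta(g,g)\ne0$ for some $g$. Rescale $g$ so that $\beta(g,g)=1$.

For $1\le j<r$, the substitution $g\mapsto g+cX^jg$ adds $c+\bar c$ to $(X^{r-1-j}g,g)\in\F$ and does not change $(X^kg,g)$ for $k>r-1-j$. Using it for $j=1,\dots,r-1$ in turn, we achieve $(X^kg,g)=\delta_{k,r-1}$. Put $g_1=g$, apply Lemma \ref{lemmaSplit} to this vector, and continue in $W^\perp$ by induction.

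(ii) By (i), the pair $(V,X)$ is determined up to isometry by $\mu$. In particular, taking $X=0$, every $V$ of dimension $N$ is isometric to $V_N$. Any $\mu$ occurs: take an operator with a Jordan basis of type $\mu$ and define the form by $(X^kg_i,X^{k'}g_j)=\delta_{ij}\delta_{k+k',\mu_i-1}$.
\end{proof}

\section{Invariant measures: generalities}\label{sect3}

\subsection{Borderings}

Write $V_{N+2}=\K e\oplus V_N\oplus\K f$, where $e$ and $f$ are the basis vectors with indices $-n-1$ and $n+1$. A \emph{bordering} of a Hermitian operator $X$ on $V_N$ is a Hermitian matrix on $V_{N+2}$ with central block $X$, zero first column, and zero last row. There are $q^{2N+1}$ borderings $Y=Y_{x,z}$, indexed by $(x,z)\in V_N\times\F$:
\begin{equation}\label{eq.Y}
Ye=0,\qquad Yv=Xv+(v,x)e\quad(v\in V_N),\qquad Yf=x+ze.
\end{equation}
Being block triangular, $Y$ is nilpotent if and only if $X$ is. By the definition of cylinders,
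\begin{equation}\label{eq.Cyl}
\Cyl_N(X)=\bigsqcup_{x,z}\Cyl_{N+2}(Y_{x,z}).
\end{equation}

\subsection{From measures to functions on partitions}

A nonzero measure $P\in\M_0$ is \emph{ergodic} if every invariant Borel set is null or has null complement.

\begin{lemma}[cf. \cite{CO1}, Lemma 8.5]\label{lemmaMeas}
The rule $P(\Cyl_N(X))=h(\type X)$, for nilpotent $X$, is an affine bijection between $\M_0$ and the nonnegative functions $h$ on partitions of the given parity such that
\begin{equation}\label{eq.h}
h(\type X)=\sum_{x,z}h(\type Y_{x,z})\qquad\text{for all nilpotent }X.
\end{equation}
The ergodic measures are those spanning extreme rays of $\M_0$.
\end{lemma}

\begin{proof}
By \eqref{eq.Cyl}, finitely many cylinders can always be subdivided to a common level $N$. Hence finite unions of cylinders form a ring of sets, and the complement of $\Nil(\La)$ is the union of the cylinders with non-nilpotent $X$.

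Any assignment of finite nonnegative masses to cylinders that respects \eqref{eq.Cyl} is finitely additive on this ring. It is countably additive, because the sets in the ring are compact and open. By Carath\'eodory's theorem it extends uniquely to a Borel measure $P$, which is Radon since every compact set is covered by finitely many cylinders. All Radon measures arise in this way.

The measure $P$ is supported on $\Nil(\La)$ exactly when the cylinders with non-nilpotent $X$ have mass $0$. Next, $g\Cyl_N(X)g^{-1}=\Cyl_N(gXg^{-1})$ for $g\in U(N,q^2)$, and each $g\in G$ lies in $U(N,q^2)$ for all large $N$. By uniqueness of the extension, $P$ is invariant exactly when $P(\Cyl_N(X))$ depends only on the conjugacy class of $X$. Proposition \ref{propNF}(ii) now gives the first claim.

If $P\ne0$ is not ergodic, restricting it to a suitable invariant set and to its complement splits it into two non-proportional elements of $\M_0$. If $P$ is ergodic and $P=P'+P''$ in $\M_0$, then the density $dP'/dP$ can be chosen invariant, since $G$ is countable. It is therefore constant almost everywhere.
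\end{proof}

\section{The branching graphs and a Markov kernel}\label{sect4}

\subsection{The kernel}

For $m=0,1,\dots,\infty$, set
\begin{equation}\label{eq.ab}
a(m)=(1+t)(1-t^m),\qquad b(m)=1-t^{2m}-a(m)=-t(1-t^m)(1-t^{m-1}).
\end{equation}
Define
\begin{equation}\label{eq.pi}
\pi_t(\mu,A_r\mu)=t^{2\mu'_{r+1}}a(m_r),\qquad \pi_t(\mu,B_r\mu)=t^{2\mu'_{r+1}}b(m_r),
\end{equation}
and $\pi_t(\mu,\la)=0$ for all other $\la$. Since $a(0)=b(0)=b(1)=0$, an undefined move always comes with coefficient zero, and such terms are to be omitted below.

\begin{proposition}[cf. \cite{CO1}, Proposition 8.2]\label{propY}
Let $t=-q^{-1}$, and let $X$ be a nilpotent Hermitian operator on $V_N$ of type $\mu$. A uniformly random bordering of $X$ has type $\la$ with probability $\pi_t(\mu,\la)$.
\end{proposition}

The proof is given in Section \ref{sect5}.

\subsection{Multiplication by $p_2$}

\begin{proposition}\label{propQ}
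Let $t\in(-1,0)$ and $F_\la=t^{-n(\la)}Q_\la$. Then
$$
(1-t^2)\,p_2\,F_\mu=\sum_\la\pi_t(\mu,\la)F_\la.
$$
\end{proposition}

\begin{proof}
Take $d\ge|\mu|+2$ variables $u_1,\dots,u_d$. For a polynomial $R$ and for $\alpha\in\Z_{\ge0}^d$, put
$$
S(R)=(1-t)^d\sum_{\sigma\in S_d}\sigma\Big(R\prod_{i<j}\frac{u_i-tu_j}{u_i-u_j}\Big),\qquad [\alpha]=t^{-\sum_i(i-1)\alpha_i}\,S(u^\alpha).
$$
The definition of the HL polynomials \cite[Ch.~III, (2.1), (2.11)]{Mac} says that, for a partition $\la$ with $\ell(\la)\le d$,
\begin{equation}\label{eq.def}
[\la]=(t;t)_{d-\ell(\la)}\,F_\la(u_1,\dots,u_d),\qquad (t;t)_k=(1-t)\cdots(1-t^k).
\end{equation}
Since $S$ commutes with multiplication by $p_2$,
\begin{equation}\label{eq.p2}
p_2\,[\mu]=\sum_{i=1}^d t^{2(i-1)}[\mu+2\varepsilon_i],
\end{equation}
where $\varepsilon_i$ is the $i$th unit vector.

If $R$ is symmetric in $u_i,u_{i+1}$, then $S\big((u_{i+1}-tu_i)R\big)=0$, because the expression being symmetrized changes sign under $u_i\leftrightarrow u_{i+1}$. Take $R=u^\alpha$ and $R=(u_i+u_{i+1})u^\alpha$, where $\alpha_i=\alpha_{i+1}=r$. This gives
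\begin{align}
[\dots,r,r+1,\dots]&=[\dots,r+1,r,\dots],\label{eq.str1}\\
[\dots,r,r+2,\dots]&=t^{-1}[\dots,r+2,r,\dots]+(1-t^{-1})[\dots,r+1,r+1,\dots].\label{eq.str2}
\end{align}

Suppose $r$ occurs $m\ge1$ times among $\mu_1,\dots,\mu_d$. It occupies the positions $i=\mu'_{r+1}+1+j$, $0\le j<m$; let $C_j=[\mu+2\varepsilon_i]$. By \eqref{eq.str1}, $C_0=[A_r\mu]$. By \eqref{eq.str2} and then \eqref{eq.str1}, $C_j=t^{-1}C_{j-1}+(1-t^{-1})[B_r\mu]$ for $j\ge1$. Therefore $C_j=t^{-j}[A_r\mu]+(1-t^{-j})[B_r\mu]$, and
$$
(1-t^2)\sum_{j=0}^{m-1}t^{2j}C_j=a(m)[A_r\mu]+b(m)[B_r\mu].
$$
Substituting in \eqref{eq.p2}, we get
$$
(1-t^2)\,p_2\,[\mu]=\sum_{r\ge0}t^{2\mu'_{r+1}}\big(a(m_r)[A_r\mu]+b(m_r)[B_r\mu]\big),
$$
where for the moment $m_0$ means $d-\ell(\mu)$. As $d\ge|\mu|+2$, formula \eqref{eq.def} turns this into an identity in $\Sym$. Let $d\to\infty$. Then $t^{m_0}\to0$, and all the factors $(t;t)_{d-\ell(\la)}$ tend to the same nonzero limit, which cancels.
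\end{proof}

\subsection{Final result}

Since $\wt Q_\la=(-t)^{n(\la)}F_\la$, Proposition \ref{propQ} means that
\begin{equation}\label{eq.xi}
\xi_{\la/\mu}(t)=(-t)^{n(\mu)-n(\la)}\,\pi_t(\mu,\la).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA}]
The difference $n(\la)-n(\mu)$ equals $\mu'_{r+1}+\mu'_{r+2}=2\mu'_{r+1}-m_{r+1}$ for $\la=A_r\mu$, and $2\mu'_{r+1}+1$ for $\la=B_r\mu$. Insert this and \eqref{eq.pi} into \eqref{eq.xi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $t=-q^{-1}$. By Proposition \ref{propY}, condition \eqref{eq.h} reads
$$
h(\mu)=q^{2N+1}\sum_\la\pi_t(\mu,\la)h(\la),\qquad N=|\mu|.
$$
Write $h(\la)=q^{n(\la)-\binom{|\la|}2}\vp(\la)$. Since $\binom{N+2}2-\binom N2=2N+1$, the condition becomes
$$
\vp(\mu)=\sum_\la q^{n(\la)-n(\mu)}\pi_t(\mu,\la)\vp(\la).
$$
By \eqref{eq.xi}, this is the harmonicity of $\vp$. All claims now follow from Lemma \ref{lemmaMeas}.
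\end{proof}

\section{Proof of Proposition \ref{propY}}\label{sect5}

Let $V=V_N$ and $t=-q^{-1}$. Choose vectors $g_i$ as in Proposition \ref{propNF} and let $E$ be their span, so that $V=E\oplus XV$.

\subsection{Reduction to $x\in E$}

Given $w\in V$, put
$$
x'=x+Xw,\qquad z'=z+(x,w)+(w,x)+(Xw,w)\in\F,
$$
and define an invertible operator $T$ by $Te=e$, $Tv=v-(v,w)e$ for $v\in V$, and $Tf=f+w$. Then $Y_{x,z}T=TY_{x',z'}$. Indeed, by \eqref{eq.Y} both sides act as
$$
e\mapsto0,\qquad v\mapsto Xv+(v,x)e,\qquad f\mapsto x'+\big(z+(w,x)\big)e.
$$
Thus $(x,z)\mapsto(x',z')$ is a type-preserving bijection from $E\times\F$ onto $(E+Xw)\times\F$. Every coset of $E$ has the form $E+Xw$, so we may take $(x,z)$ uniform in $E\times\F$. In other words, $x=\sum c_ig_i$, where the $c_i\in\K$ and $z\in\F$ are independent and uniform.

\subsection{The Jordan type}

If $x=0$, put $r=0$ and $s=z$. Otherwise, put
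$$
r=\max\{\mu_i: c_i\ne0\},\qquad s=\sum_{i:\,\mu_i=r}c_i\bar c_i.
$$

\begin{lemma}\label{lemmaMove}
The type of $Y=Y_{x,z}$ is $A_r\mu$ if $s\ne0$, and $B_r\mu$ if $s=0$.
\end{lemma}

\begin{proof}
If $x=0$, then $Y=X\oplus\left[\begin{smallmatrix}0&z\\0&0\end{smallmatrix}\right]$ and the claim is clear. Let $x\ne0$. Pick $j$ with $\mu_j=r$ and $c_j\ne0$, and set $y=g_j/\bar c_j$. Then $x,y\in\ker X^r$, and by \eqref{eq.NF},
$$
(X^{r-1}x,x)=s,\qquad (X^{r-1}y,x)=1.
$$
From \eqref{eq.Y} we have $Y^rv=X^rv+(X^{r-1}v,x)e$ for $v\in V$, whence
\begin{equation}\label{eq.key}
Y^{r+1}f=Y^rx=se,\qquad Y^ry=e.
\end{equation}

Apply Lemma \ref{lemmaSplit} to the vector $x$ if $s\ne0$, and to the pair $x,y$ if $s=0$. The matrix in that lemma is $[s]$ or $\left[\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right]$, so it is invertible. We obtain $V=W\oplus W^\perp$ with $x\in W$, where $X|_W$ has type $(r)$ or $(r,r)$, respectively. By \eqref{eq.Y}, the operator $Y$ coincides with $X$ on $W^\perp$ and preserves $\wh W=\K e\oplus W\oplus\K f$. It remains to find its type on $\wh W$.

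If $s\ne0$, then $\dim\wh W=r+2$ and $Y^{r+1}f\ne0$. So the type is $(r+2)$.

If $s=0$, then $\dim\wh W=2r+2$. The $Y$-invariant subspace generated by $f$ and $y$ contains $e=Y^ry$ and $x=Yf-ze$. Since $Yv\equiv Xv$ modulo $\K e$ for $v\in V$, it is all of $\wh W$. By \eqref{eq.key}, $Y^{r+1}$ kills $f$ and $y$. Hence the $2r+2$ vectors $Y^kf$, $Y^ky$, $0\le k\le r$, span $\wh W$ and form a Jordan basis of type $(r+1,r+1)$.
\end{proof}

\subsection{The probabilities}

Let $\delta$ be the point mass at $0\in\F$ and $\omega$ the uniform distribution on $\F$. For uniform $c\in\K$, the norm $c\bar c$ takes each nonzero value with probability $(q+1)/q^2=(1-t)/q$. Its distribution is therefore $t\delta+(1-t)\omega$; this is how the negative parameter enters. Since $\delta$ is the unit for convolution and $\omega*\omega=\omega$, a sum of $m$ independent norms has distribution
$$
t^m\delta+(1-t^m)\omega.
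$$
So this sum is nonzero with probability $(1-q^{-1})(1-t^m)=a(m)$. All $m$ summands vanish with probability $t^{2m}$. Hence the probability that the sum vanishes while some summand does not is $1-t^{2m}-a(m)=b(m)$.

Fix $r\ge0$. By Lemma \ref{lemmaMove}, the moves $A_r$ and $B_r$ both require the vanishing of the $\mu'_{r+1}$ coordinates $c_i$ with $\mu_i>r$, an event of probability $t^{2\mu'_{r+1}}$. Condition on this event. If $r\ge1$, whether $A_r$ or $B_r$ occurs is decided by the $m_r$ coordinates with $\mu_i=r$, and the probabilities are $a(m_r)$ and $b(m_r)$. If $r=0$, it is decided by $z$, and the probabilities are $1-q^{-1}=a(\infty)$ and $q^{-1}=b(\infty)$. This is \eqref{eq.pi}, and Proposition \ref{propY} is proved. \qed

\begin{remark}
Multiplying \eqref{eq.pi} by $q^{2N+1}$ and putting $k=r+1$, one recovers all four formulas of \cite[Proposition 8.2]{CO1}.
\end{remark}

\begin{thebibliography}{99}

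\bibitem{B} A. Borodin, \emph{The law of large numbers and the central limit theorem for the Jordan normal form of large triangular matrices over a finite field}. J. Math. Sci. (New York) 96 (1999), 3455--3471.

\bibitem{BC} N. Burgoyne and R. Cushman, \emph{Conjugacy classes in linear groups}. J. Algebra 44 (1977), 339--362.

\bibitem{CJL} Y. Cao, N. Jing, and N. Liu, \emph{A spin analog of the plethystic Murnaghan--Nakayama rule}. arXiv:2312.13675.

\bibitem{CZ} M. Corato-Zanarella, \emph{Spherical functions of symmetric forms and a conjecture of Hironaka}. arXiv:2311.00147.

\bibitem{CO1} C. Cuenca and G. Olshanski, \emph{Infinite-dimensional groups over finite fields and Hall--Littlewood symmetric functions}. Adv. Math. 395 (2022), 108087; arXiv:2102.01947.

\bibitem{CO2} C. Cuenca and G. Olshanski, \emph{Mackey-type identity for invariant functions on Lie algebras of finite unitary groups and an application}. arXiv:2206.07320.

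\bibitem{CO3} C. Cuenca and G. Olshanski, \emph{Hall--Littlewood-positive harmonic functionals on the algebra of symmetric functions}. arXiv:2604.04824.

\bibitem{K} A. A. Kirillov, \emph{Variations on the triangular theme}. Amer. Math. Soc. Transl. Ser. 2, vol. 169 (1995), 43--73.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd edition. Oxford University Press, 1995.

\bibitem{SVP} J. Shen and R. Van Peski, \emph{Groups with pairings, Hall modules, and Hall--Littlewood polynomials}. arXiv:2504.12405.

\bibitem{Sp} N. Spaltenstein, \emph{Classes unipotentes et sous-groupes de Borel}. Lecture Notes in Math. 946, Springer, 1982.

\bibitem{W} G. E. Wall, \emph{On the conjugacy classes in the unitary, symplectic and orthogonal groups}. J. Austral. Math. Soc. 3 (1963), 1--62.

\end{thebibliography}

\end{document}
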